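\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\ep{\varepsilon}

\begin{document}

\title[Local Limit Theorems]{A short proof of Berry-Esseen bounds \\
in local limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Berry-Esseen bounds of Bobkov and G\"otze for densities of sums of
independent random vectors are given a short, self-contained proof. The
argument also removes the dependence on the variances of the summands.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X_1,\dots,X_n$ be independent centered random vectors in $\R^d$ such that
$$
Z_n = \frac{X_1 + \dots + X_n}{\sqrt{n}}
$$
has covariance matrix $I_d$. We assume that every $X_k$ has a bounded density,
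and write $M(X)$ for the essential supremum of the density of a random vector
$X$. The quantity to be estimated is
$$
\Delta_n = {\rm ess\,sup}_x\, |p_n(x) - \varphi(x)|,
$$
where $p_n$ is the density of $Z_n$ and
$\varphi(x) = (2\pi)^{-d/2} e^{-|x|^2/2}$. The estimates involve the Lyapunov
ratios, assumed finite whenever they appear, and the average maximum of density,
$$
\beta_p = \sup_{|\theta| = 1}\, \frac{1}{n} \sum_{k=1}^n
\E\,|\langle\theta,X_k\rangle|^p \quad (p = 3,4), \qquad
\overline M = \frac{1}{n} \sum_{k=1}^n M(X_k).
$$

For i.i.d.\ summands, the convergence $\Delta_n \to 0$ is the classical local
limit theorem (cf.\ \cite{P}). Bounds of Berry-Esseen type in terms of $\beta_p$
and the maxima of densities were obtained by Bobkov and G\"otze \cite{B-G}. We
prove their main theorem in the following form.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that
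\begin{equation}\label{third}
\Delta_n \leq \frac{C^d\,\overline M^{\,2}}{\sqrt{n}}\,\beta_3.
\end{equation}
If $\E \langle\theta,X_k\rangle^3 = 0$ for every $\theta \in \R^d$ and every
$k \leq n$, then also
\begin{equation}\label{fourth}
\Delta_n \leq \frac{C^d\,\overline M^{\,3}}{n}\,\beta_4.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{B-G} requires in addition that $X_k$ have covariance matrix
$\sigma_k^2 I_d$. Its bounds have the factors $(C\sigma)^d M^2$ and
$(C\sigma)^{2d} M^3$ in place of $C^d\,\overline M^{\,2}$ and
$C^d\,\overline M^{\,3}$, where $\sigma = \max_k \sigma_k$ and
$M = \max_k M(X_k)$. Since $\sigma \geq 1$ and $M \geq \overline M$, that
theorem is contained in the one above.

We keep the Fourier outline of \cite{B-G}: away from the origin, one needs to
separate a characteristic function from 1 and to integrate its powers. In
\cite{B-G}, the separation is first proved on the line, using a lower bound for
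the isotropic constant on each period of the cosine. It is then carried to
$\R^d$ by truncation and by estimates of the volumes of balls. The integration
uses an inequality of Bobkov and Chistyakov \cite{B-C}, which rests on the sharp
Hausdorff-Young inequality. These bounds are applied to each summand, and the
results are combined by H\"older's inequality.

Here the separation comes from one application of the Cauchy-Schwarz inequality
with a Poisson kernel, directly in $\R^d$. The integration needs only a change
of variables, and the sharp Hausdorff-Young inequality is not used. Moreover,
both bounds are applied just once, to the mixture of the symmetrized summands.
The covariance matrix of this mixture is $2I_d$ whatever the individual
covariances are, which is why $\sigma$ disappears.

Sections 2 and 3 contain these two bounds, and Section 4 contains the classical
estimate near the origin. All three are proved in full. They are put together in
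Section 5.

\section{{\bf Separation of Characteristic Functions}}

\noindent
If $\E \cos\langle t,Y\rangle$ is close to 1, then $Y$ lies mostly near the
hyperplanes $\langle t,y\rangle \in 2\pi\Z$, which is difficult for a vector with
a bounded density and a bounded second moment. Quantitative statements of this
kind go back to Statulevi\v{c}ius \cite{St}. For versions in $\R^d$, see
\cite[Proposition 4.1]{B-G} and \cite[Lemma D.2]{W-N}. Our proof starts from the
familiar way of bounding $M(Y)$ from below, by testing $Y$ against a Gaussian
function. We multiply this function by a Poisson kernel which peaks on the
hyperplanes.

\begin{proposition}\label{sep}
Let $Y$ be a symmetric random vector in $\R^d$ with a bounded density,
characteristic function $h$, and $\E\,|Y|^2 = 2d$. For all $t \neq 0$,
\begin{equation}\label{sep1}
\frac{1}{\sqrt{1 - h(t)^2}} \leq
(4\pi e)^{d/2} M(Y)\,\Big(1 + \frac{\sqrt{\pi}}{|t|}\Big).
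\end{equation}
In particular, $(4\pi e)^{d/2} M(Y) \geq 1$.
\end{proposition}

\begin{proof}
Put $a = h(t) = \E\cos\langle t,Y\rangle$. As $Y$ has a density, $|a| < 1$, so
$a = 2r/(1+r^2)$ for some $|r| < 1$. The Poisson kernel
$$
P(u) = \sum_{j \in \Z} r^{|j|} e^{iju} = \frac{\sqrt{1-a^2}}{1 - a\cos u}
$$
is positive and satisfies $\E\,[1/P(\langle t,Y\rangle)] = \sqrt{1-a^2}$. By the
Jensen and Cauchy-Schwarz inequalities,
$$
e^{-d/2} \leq \big(\E\,e^{-|Y|^2/8}\big)^2 \leq
\sqrt{1-a^2}\ \E\,\big[e^{-|Y|^2/4} P(\langle t,Y\rangle)\big].
$$
The last expectation is at most $M(Y)$ times
$$
\int_{\R^d} e^{-|y|^2/4} P(\langle t,y\rangle)\,dy =
(4\pi)^{d/2} \sum_{j \in \Z} r^{|j|} e^{-j^2 |t|^2} \leq
(4\pi)^{d/2}\Big(1 + \frac{\sqrt{\pi}}{|t|}\Big).
$$
This proves \eqref{sep1}. For the last claim, let $|t| \to \infty$.
\end{proof}

\section{{\bf Integrals of Powers of Characteristic Functions}}

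\noindent
The next bound is known: it follows from the i.i.d.\ case of the inequality in
\cite{B-C}. The proof below specializes Rioul's method of normal transport and
rotation \cite{R}, which is related to Barthe's proof of Young's inequality
\cite{Ba}.

\begin{proposition}\label{pow}
Let $Y$ be a random vector in $\R^d$ with a bounded density and a non-negative
characteristic function $h$. For every integer $m \geq 1$,
\begin{equation}\label{pow1}
\frac{1}{(2\pi)^d} \int_{\R^d} h(t)^m\,dt \leq
\Big(\frac{e}{m}\Big)^{d/2} M(Y).
\end{equation}
\end{proposition}

\begin{proof}
Let $q$ be the density of $Y + \ep G$, where $\ep > 0$ and $G$ is an independent
standard normal vector. Then $q \leq M(Y)$.

We first recall the triangular map of Knothe and Rosenblatt \cite{K,Ro}. Let
$\Phi$ be the standard normal distribution function, and let $q_i$ be the
marginal of $q$ in the first $i$ coordinates ($q_0 = 1$). Define
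$R = (R_1,\dots,R_d)$ by
$$
\Phi(R_i(y_1,\dots,y_i)) = \int_{-\infty}^{y_i}
\frac{q_i(y_1,\dots,y_{i-1},s)}{q_{i-1}(y_1,\dots,y_{i-1})}\,ds.
$$
Thanks to the Gaussian convolution, $R_i$ is smooth and increases from $-\infty$
to $\infty$ in $y_i$, with $\Phi'(R_i)\,\partial_i R_i = q_i/q_{i-1} > 0$. Thus
$R$ is a diffeomorphism of $\R^d$ with $\varphi(R) \det R' = q$. Its inverse $K$
is triangular with $\partial_i K_i > 0$, the vector $K(G)$ has density $q$, and
\begin{equation}\label{jac}
\prod_{i=1}^d \partial_i K_i(x) = \frac{\varphi(x)}{q(K(x))} \geq
\frac{\varphi(x)}{M(Y)}.
\end{equation}

Take independent copies $G_1,\dots,G_m$ of $G$ and put
$S = K(G_1) + \dots + K(G_m)$. The mean $\overline G = \frac1m \sum_k G_k$ has
density $m^{d/2}\varphi(\sqrt{m}\,x) \leq m^{d/2}\varphi(x)$ and is independent
of the residuals $U_k = G_k - \overline G$. Conditionally on $U_k = u_k$ for all
$k$, we have
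$$
S = F(\overline G), \qquad F(x) = \sum_{k=1}^m K(x + u_k).
$$
The map $F$ is triangular with $\partial_i F_i > 0$, hence injective. Apply the
arithmetic-geometric mean inequality to each $\partial_i F_i$. By \eqref{jac}
and $\sum_k u_k = 0$, this gives
$$
\det F'(x) \geq \frac{m^d}{M(Y)} \prod_{k=1}^m \varphi(x+u_k)^{1/m} =
\frac{m^d\,\varphi(x)}{M(Y)}\,
\exp\Big\{-\frac{1}{2m}\sum_{k=1}^m |u_k|^2\Big\}.
$$
So the conditional density of $S$ is at most
$m^{-d/2} M(Y) \exp\{\frac{1}{2m}\sum_k |u_k|^2\}$. Now $\sum_k |U_k|^2$ is a
$\chi^2$ variable with $(m-1)d$ degrees of freedom (zero if $m=1$), so
$$
\E \exp\Big\{\frac{1}{2m}\sum_{k=1}^m |U_k|^2\Big\} =
\Big(1 - \frac1m\Big)^{-(m-1)d/2} \leq e^{d/2}.
$$
Therefore $M(S) \leq (e/m)^{d/2} M(Y)$. By Fourier inversion, $S$ has a
continuous density whose value at the origin is
$(2\pi)^{-d}\int h(t)^m e^{-m\ep^2|t|^2/2}\,dt$. Letting $\ep \downarrow 0$, we
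obtain \eqref{pow1} by monotone convergence.
\end{proof}

\section{{\bf Normal Approximation near the Origin}}

\noindent
From now on, $p=3$ in the case of \eqref{third}, while $p=4$ and the third
moments vanish in the case of \eqref{fourth}. Put
$$
L = \beta_p\, n^{-(p-2)/2}, \qquad T = L^{-1/(p-2)}.
$$
Jensen's inequality gives $\beta_p \geq 1$, that is, $T \leq \sqrt{n}$. The
following estimate for the characteristic function $f_n$ of $Z_n$ is standard
(cf.\ \cite[p.~109]{P}). We prove it by Lindeberg's replacement.

\begin{proposition}\label{near}
If $|t| \leq T/2$, then
$$
|f_n(t) - e^{-|t|^2/2}| \leq 2L\,|t|^p\,e^{-|t|^2/6}.
$$
\end{proposition}

\begin{proof}
Let $\xi_k = \langle t,X_k\rangle/\sqrt{n}$, $a_k = \E\,e^{i\xi_k}$,
$b_k^2 = \E\,\xi_k^2$ and $\gamma_k = \E\,|\xi_k|^p$. Then
$\sum_k b_k^2 = |t|^2$ and $\sum_k \gamma_k \leq L|t|^p \leq |t|^2/2$.

A centered normal variable of variance $b_k^2$ has the same first $p-1$ moments
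as $\xi_k$, and its $p$-th absolute moment is at most $3b_k^p \leq 3\gamma_k$.
By Taylor's formula,
$$
|a_k - e^{-b_k^2/2}| \leq 4\gamma_k/p! \leq \gamma_k.
$$
Next, let $\delta_k = 1 - |a_k|^2 = \E\,(1 - \cos(\xi_k - \xi_k'))$, where
$\xi_k'$ is an independent copy of $\xi_k$. From
$\frac{u^2}{2} - \frac{|u|^p}{p!} \leq 1 - \cos u \leq \frac{u^2}{2}$ and
$2^p/p! \leq \frac43$ we get
$$
b_k^2 - \tfrac43\,\gamma_k \leq \delta_k \leq b_k^2.
$$
Hence $\sum_k \delta_k \geq |t|^2/3$, and both $|a_k|$ and $e^{-b_k^2/2}$ are at
most $e^{-\delta_k/2}$. Replacing the factors one at a time and using
$\delta_k \leq 1$, we find
$$
\Big|\prod_k a_k - \prod_k e^{-b_k^2/2}\Big| \leq
\sum_k \gamma_k \prod_{j \neq k} e^{-\delta_j/2} \leq
\sqrt{e}\,L|t|^p\,e^{-|t|^2/6}. \qedhere
$$
\end{proof}

\section{{\bf Proof of Theorem 1.1}}

\noindent
Let $(X_k')$ be an independent copy of $(X_k)$, and let $J$ be uniform on
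$\{1,\dots,n\}$ and independent of both. The symmetric vector $Y = X_J - X_J'$
satisfies $\E\,|Y|^2 = 2d$ and $M(Y) \leq \overline M$, and its characteristic
function is
$$
h(t) = \frac1n \sum_{k=1}^n \big|\E\,e^{i\langle t,X_k\rangle}\big|^2 \geq 0.
$$
By the arithmetic-geometric mean inequality,
\begin{equation}\label{amgm}
|f_n(t)| \leq h(t/\sqrt{n})^{n/2}.
\end{equation}
(Averaging of this kind is customary in the study of concentration functions,
cf.\ \cite{E}.) Put $A = (4\pi e)^{d/2}\,\overline M$, so that $A \geq 1$ by
Proposition \ref{sep}. Both \eqref{third} and \eqref{fourth} will follow once we
show that, with an absolute constant $C_1$,
\begin{equation}\label{goal}
\Delta_n \leq C_1 A^{p-1} L.
\end{equation}

If $n \leq 3$, then $M(Z_n) \leq n^{d/2} \min_k M(X_k) \leq A$ and
$\varphi \leq 1 \leq A$. So $\Delta_n \leq A$, which suffices because
$L \geq 1/3$.

Let $n \geq 4$ and $m = \lfloor n/4 \rfloor \geq n/8$. For $|t| \geq T/2$, write
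$H = h(t/\sqrt{n})$. Since $T \leq \sqrt{n}$, Proposition \ref{sep} gives
$$
\frac{1}{\sqrt{n(1 - H^2)}} \leq
A\,\Big(\frac{1}{\sqrt{n}} + \frac{\sqrt{\pi}}{|t|}\Big) \leq \frac{5A}{T}.
$$
As $e^{-x} \leq x^{-(p-2)/2}$ for $x > 0$, it follows that
$$
H^{n/4} \leq e^{-n(1-H^2)/8} \leq
\Big(\frac{200A^2}{T^2}\Big)^{(p-2)/2} \leq 200\,A^{p-2} L.
$$
By \eqref{amgm}, $|f_n(t)| \leq 200\,A^{p-2} L\,H^m$. In the same region,
$e^{-|t|^2/2} \leq 4L\,|t|^{p-2} e^{-|t|^2/2}$. Together with Proposition
\ref{near}, this shows that for all $t \in \R^d$,
$$
|f_n(t) - e^{-|t|^2/2}| \leq
C_0 L\,e^{-|t|^2/8} + 200\,A^{p-2} L\ h(t/\sqrt{n})^m,
$$
where $C_0$ is an absolute constant. We integrate this inequality with the help
of Proposition \ref{pow}. In particular $f_n$ is integrable, and Fourier
inversion yields
\begin{align*}
\Delta_n & \leq \frac{1}{(2\pi)^d} \int_{\R^d} |f_n(t) - e^{-|t|^2/2}|\,dt \\
& \leq C_0 L\,\Big(\frac{2}{\pi}\Big)^{d/2} +
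200\,A^{p-2} L\,\Big(\frac{en}{m}\Big)^{d/2}\,\overline M
\ \leq \ (C_0 + 200)\,A^{p-1} L,
\end{align*}
because $n/m \leq 8 < 4\pi$ and $A \geq 1$. This is \eqref{goal}. \qed

\end{document}
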